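\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Calabi--Yau cones from K\"ahler--Ricci solitons]
{Calabi--Yau cones from K\"ahler--Ricci solitons: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Apostolov, Lahdili and Legendre: if a
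Fano manifold $X$ has a K\"ahler--Ricci soliton, then the canonical cone of
$X\times\mathbb P^k_\C$ has a Ricci-flat K\"ahler cone metric for all large
$k$. The proof consists of one application of the implicit function theorem to
a Monge--Amp\`ere equation and one computation of a volume form along a
hypersurface. It uses no Futaki invariant, energy functional, weighted scalar
curvature or transversal curvature identity.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $X$ without a K\"ahler--Einstein metric may still carry a
canonical geometry, once a holomorphic vector field is allowed to enter the
equation. One may look for a \emph{K\"ahler--Ricci soliton} (KRS) on $X$, as in
Tian--Zhu~\cite{TZ}. One may also look for a Ricci-flat K\"ahler cone metric on
the \emph{canonical cone} $K_X^\times$, the complement of the zero section in
$K_X$, letting the Reeb field vary as in Martelli--Sparks--Yau~\cite{MSY}. Both
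exist when $X$ is toric~\cite{WZ,FOW}, and Mabuchi and Nakagawa proposed a
general relation between the two.

\begin{conj}\cite{MN}\label{conj}
The canonical cone of a smooth Fano manifold with a KRS carries a Ricci-flat
K\"ahler cone metric.
\end{conj}

The main result of Apostolov--Lahdili--Legendre~\cite{ALL} (Theorem~1.2 there,
with the comment following it) is that this holds after taking a product with a
K\"ahler--Einstein manifold of large dimension.

\begin{thm}\cite{ALL}\label{thm:main}
Let $X$ be a smooth Fano manifold with a K\"ahler--Ricci soliton. There is an
integer $k_0\geq0$ such that, for all $k\geq k_0$, the canonical cone of
\[ Z=X\times\mathbb P^k_\C \]
carries a Ricci-flat K\"ahler cone metric. With the same $k_0$, the conclusion
holds for $Z=X\times M$, where $M$ is any K\"ahler--Einstein Fano manifold of
dimension $k\ge k_0$.
\end{thm}

The proof in \cite{ALL} works with weighted solitons invariant under a maximal
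torus of $\Aut(X)$, and has three steps. First, a family of volume functionals
is minimized to produce weights $\ell_N^{-N}$, with $\ell_N$ affine, whose Futaki
invariants vanish; these weights are shown to converge to the exponential
weight of the KRS. Second, existence is shown to be an open condition among
weights with vanishing Futaki invariant. This is done in two ways: through the
coercivity theorem of Han--Li~\cite{HL}, and through a LeBrun--Simanca
argument~\cite{LS,La} for the fourth order weighted scalar curvature equation,
combined with results of \cite{AJL} relating the two equations and their Futaki
invariants. Third, a weighted soliton is converted into a Sasaki--Einstein
structure by the transformation law of the transversal Ricci form under a
change of Reeb field~\cite{AC,AJL}. The openness theorem has since been extended
in \cite{DJL}, and the same three steps produce scalar-flat cones in \cite{ALP}.

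\bigskip
Our aim is a direct proof of Theorem~\ref{thm:main}. We keep the basic idea
of~\cite{ALL}, which is to approximate $e^x$ by $(1+x/N)^N$ and to choose the
extra factor so that $N=\dim Z+2$. However, we do not determine the vector field
in advance. We treat its potential as a second unknown in the Monge--Amp\`ere
equation, ranging over the cokernel of the linearized operator. The derivative
in this unknown is minus the inclusion of the cokernel, so the full
linearization is invertible and no obstruction is left to check. This replaces
the first two steps. We impose invariance under all holomorphic isometries of
the soliton, which makes maximal tori and the structure of $\Aut(X)$
unnecessary. For the third step we write down the cone potential and compute
its volume form on the unit circle bundle. The only results used without proof
are the implicit function theorem and the two textbook facts on elliptic
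equations stated in \S\ref{s:elliptic}. As in \cite{ALL}, the integer $k_0$ is
not explicit, and Conjecture~\ref{conj} is not addressed.

Several ingredients have earlier sources. He--Sun \cite[Theorem~4.1]{HS} solve
simultaneously for a potential and a vector field when deforming Sasaki--Ricci
solitons, and our radial function is constructed as in \cite[\S2.2]{HS}.
Lemma~\ref{l:eigen} is a classical Bochner argument, see \cite{Fu,TZ}.
Proposition~\ref{p:cone} is one direction of \cite[Proposition~2]{AJL}, which
C.~Li~\cite{Li} revisited in terms of transversal Monge--Amp\`ere equations. The
proof given here is close in spirit to Li's; it rests on the behaviour of a Levi
determinant under a change of defining function, familiar from
Fefferman~\cite{Fe}.

\bigskip
Sect.~\ref{s:prelim} fixes notation and proves the Bochner lemma. We deform the
soliton in Sect.~\ref{s:deform}. In Sect.~\ref{s:cone} we construct the cone
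metric and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Volume forms: notation and conventions}
Manifolds are connected, function spaces consist of real functions, and repeated
indices are summed. In holomorphic coordinates, write a smooth volume form as
$\nu=e^{-\psi}dV_z$, where $dV_z=\prod_j i\,dz^j\wedge d\bar z^j$. For a smooth
$(1,0)$-vector field $W=W^j\p_j$, put
\begin{equation}\label{theta}
\Ric(\nu):=\ddb\psi,\qquad
\theta_\nu(W):=-\frac{\mathcal L_W\nu}{\nu}=W^j\p_j\psi-\p_jW^j .
\end{equation}
On a compact manifold $\int\theta_\nu(W)\,\nu=0$ by Stokes' theorem. Also,
\begin{equation}\label{change}
\Ric(e^{-\varphi}\nu)=\Ric(\nu)+\ddb\varphi,\qquad
\theta_{e^{-\varphi}\nu}(W)=\theta_\nu(W)+W\varphi .
\end{equation}

Let $\omega=ig_{j\bar l}\,dz^j\wedge d\bar z^l$ be a K\"ahler metric on a compact
complex $n$-manifold $X$. Its Ricci form is $\Ric(\omega)=\Ric(\omega^n)$. For a
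real function $a$ we write
\[ \Delta a:=g^{j\bar l}\p_j\p_{\bar l}a,\qquad
W_a:=g^{j\bar l}(\p_{\bar l}a)\,\p_j=\tfrac12(\nabla a-iJ\nabla a), \]
so that $\theta_{\omega^n}(W_a)=-\Delta a$. Let $G$ be the group of all
holomorphic isometries of $(X,\omega)$; a superscript $G$ denotes invariant
elements. If $W_a$ is holomorphic, the Hamiltonian flow of $J\nabla a$ preserves
both $\omega$ and $J$, so it lies in $G$. Hence
\begin{equation}\label{real}
W_a \text{ holomorphic},\quad \varphi\in C^1(X)^G
\quad\Longrightarrow\quad W_a\varphi \text{ is real}.
\end{equation}

\subsection{K\"ahler--Ricci solitons}\label{s:KRS}
Suppose now that $\omega$ is a KRS, that is,
\begin{equation}\label{KRS}
\Ric(\omega)+\ddb f=\omega
\end{equation}
for some $f\in C^\infty(X)$ with $W_f$ holomorphic. The function $f$ is
$G$-invariant: for $\gamma\in G$, the functions $\gamma^*f$ and $f$ differ by a
constant by \eqref{KRS}, and they have the same maximum. Set
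\[ \nu:=e^{-f}\omega^n,\qquad
La:=-\Delta a+\tfrac12\langle\nabla f,\nabla a\rangle . \]
Then $\Ric(\nu)=\omega$. The drift Laplacian $L$ is elliptic, is formally
self-adjoint in $L^2(\nu)$, and commutes with $G$. If $a$ is $G$-invariant, then
$W_fa=\overline{W_af}$ is real by \eqref{real}, and so
\begin{equation}\label{L}
La=-\Delta a+W_fa=-\Delta a+W_af=\theta_\nu(W_a).
\end{equation}
We shall use the space
\[ E:=\{a\in C^\infty(X)^G \mid La=a\}. \]

\begin{lemma}\label{l:eigen}
After adding a constant to $f$, we have $f\in E$. For every $a\in E$, the vector
field $W_a$ is holomorphic.
\end{lemma}

\begin{proof}
Let $a\in C^\infty(X)^G$, $W:=W_a$ and $A^j_{\bar l}:=\p_{\bar l}W^j$. By
\eqref{L}, $La=W^j\p_j\psi-\p_jW^j$. As $\Ric(\nu)=\omega$, we have
$W^j\p_j\p_{\bar l}\psi=W^jg_{j\bar l}=\p_{\bar l}a$. Therefore
\begin{equation}\label{bochner}
\p_{\bar l}(La-a)=A^j_{\bar l}\,\p_j\psi-\p_jA^j_{\bar l}.
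\end{equation}
For $a=f$ we have $A=0$, so $Lf-f$ is constant. Adding this constant to $f$
changes neither $L$ nor $Lf$, which proves the first claim.

For $a\in E$, both sides of \eqref{bochner} vanish. The globally defined vector
field $U:=\overline{W^l}A^j_{\bar l}\,\p_j$ then satisfies
\[ \theta_\nu(U)=-A^j_{\bar l}\,\p_j\overline{W^l}
=-A^j_{\bar l}\,\overline{A^l_{\bar j}}=-|A|^2 . \]
The last equality holds because, at the centre of normal coordinates,
$A^j_{\bar l}=\p_{\bar l}\p_{\bar j}a$ is symmetric in $j$ and $l$. Integrating
against $\nu$ gives $A=0$.
\end{proof}

From now on, $f$ is normalized so that $f\in E$.

\subsection{Elliptic equations}\label{s:elliptic}
Fix $\alpha\in(0,1)$. We use the following standard facts.
\begin{itemize}
\item[(i)] \emph{Fredholm alternative} \cite[Appendix]{Be}. Let $P$ be a second
order linear elliptic operator with smooth coefficients on a compact manifold,
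formally self-adjoint in $L^2(\nu)$. Its kernel $K$ is a finite dimensional space
of smooth functions, and $P\colon C^{2,\alpha}\cap K^\perp\to C^{0,\alpha}\cap
K^\perp$ is an isomorphism.
\item[(ii)] \emph{Regularity} \cite[Lemma~17.16]{GT}. If $\varphi\in C^{2,\alpha}$
solves $Q(x,\varphi,D\varphi,D^2\varphi)=0$, where $Q$ is smooth and is elliptic
along $\varphi$, then $\varphi$ is smooth.
\end{itemize}

\section{An unobstructed deformation of the soliton}\label{s:deform}

By \eqref{L} and Lemma~\ref{l:eigen}, the soliton satisfies
$\Ric(\nu)^n=e^{\theta_\nu(W_f)}\nu$. We now replace the exponential by a large
power.

\begin{prop}\label{p:deform}
Let $X$ be a Fano $n$-manifold with a KRS. For every sufficiently large $N$ there
are a smooth volume form $\nu_N$ and a holomorphic vector field $V_N$ on $X$ such
that $\omega_N:=\Ric(\nu_N)$ is K\"ahler, the function
$\ell_N:=1+\theta_{\nu_N}(V_N)$ is real and positive, and
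\begin{equation}\label{MA-N}
\omega_N^n=\ell_N^{\,N}\,\nu_N .
\end{equation}
\end{prop}

\begin{proof}
We keep the notation of \S\ref{s:KRS}. The function
\[ \lambda(t,x):=\int_0^x\frac{dy}{1+ty} \]
is smooth on $\{1+tx>0\}$. It equals $x$ for $t=0$, and $t^{-1}\log(1+tx)$ for
$t\neq0$. Let $K:=\ker(1-L)$ and $B:=C^{2,\alpha}(X)\cap K^\perp$, so that
$E=K^G$. For $(t,\varphi,a)$ near $(0,0,f)$ in $\R\times B^G\times E$, define
\[ F(t,\varphi,a):=\log\frac{(\omega+\ddb\varphi)^n}{e^{-\varphi}\nu}
-\lambda\big(t,\;a+W_a\varphi\big). \]
The function $W_a\varphi$ is $G$-invariant, and it is real by
Lemma~\ref{l:eigen} and \eqref{real}. We take the neighbourhood so small that
$\omega+\ddb\varphi>0$ and $1+t(a+W_a\varphi)>0$ on it. Then $F$ is a smooth map
to $C^{0,\alpha}(X)^G$, and $F(0,0,f)=f-f=0$. By \eqref{L}, its derivative in
$(\varphi,a)$ at $(0,0,f)$ is
\[ (\dot\varphi,\dot a)\longmapsto
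\Delta\dot\varphi+\dot\varphi-W_f\dot\varphi-\dot a=(1-L)\dot\varphi-\dot a . \]
By the Fredholm alternative, the last expression defines an isomorphism
$B\times K\to C^{0,\alpha}(X)$. This isomorphism commutes with $G$, so it
restricts to an isomorphism $B^G\times E\to C^{0,\alpha}(X)^G$.

The implicit function theorem gives solutions of $F(t,\varphi_t,a_t)=0$ for all
small $t$. For fixed $t$ and $a_t$, this is a smooth equation for $\varphi_t$,
elliptic because $\omega+\ddb\varphi_t>0$. Hence $\varphi_t$ is smooth. For
$t=1/N$, put
\[ \nu_N:=e^{-\varphi_t}\nu,\qquad V_N:=t\,W_{a_t}. \]
The field $V_N$ is holomorphic by Lemma~\ref{l:eigen}. Since
$\theta_\nu(W_{a_t})=La_t=a_t$, \eqref{change} gives
\[ \omega_N=\omega+\ddb\varphi_t>0,\qquad \ell_N=1+t(a_t+W_{a_t}\varphi_t)>0 . \]
The equation $F(t,\varphi_t,a_t)=0$ is then \eqref{MA-N}.
\end{proof}

\section{Ricci-flat K\"ahler cones}\label{s:cone}

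\subsection{The cone metric}
Recall that a \emph{K\"ahler cone metric} on a complex manifold $Y$ is a K\"ahler
form $\hat\omega=\frac12\ddb r^2$, where $r>0$ is smooth, $S=\{r=1\}$ is compact,
and $Dr=r$, $(JD)r=0$ for a complete real holomorphic vector field $D$. The
Riemannian metric $\hat g$ then satisfies $\mathcal L_D\hat g=2\hat g$ and
$\hat g(D,\cdot)=r\,dr$, so that $\hat g=dr^2+r^2g_S$. The \emph{Reeb field} is
$JD$.

\begin{prop}\label{p:cone}
Let $Z$ be a compact complex $m$-manifold with a smooth volume form $\nu$ and a
holomorphic vector field $V$. Suppose that $\omega:=\Ric(\nu)$ is K\"ahler, that
$\ell:=1+\theta_\nu(V)$ is real and positive, and that
\begin{equation}\label{MA-Z}
\omega^m=\ell^{\,m+2}\,\nu .
\end{equation}
Then $Y=K_Z^\times$ carries a Ricci-flat K\"ahler cone metric.
\end{prop}

\begin{proof}
Write the points of $Y$ locally as $w\,dz^1\wedge\dots\wedge dz^m$, let
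$\nu=e^{-\psi}dV_z$, and omit pull-backs from $Z$. Consider
\[ s:=\log|w|^2+\psi,\qquad
\Omega:=dw\wedge dz^1\wedge\dots\wedge dz^m,\qquad
\zeta:=V^j\p_j+(1-\p_jV^j)\,w\p_w . \]
These are globally defined on $Y$: $e^s$ is the squared norm induced by $\nu$,
$\Omega$ is the differential of the tautological $m$-form, and the holomorphic
field $\zeta$ is the natural lift of $V$ plus the Euler field $w\p_w$. From the
formulae,
\begin{equation}\label{basic}
\ddb s=\omega,\qquad \zeta s=\ell,\qquad \mathcal L_\zeta\Omega=\Omega .
\end{equation}

\smallskip\noindent\emph{The potential.}
Put $R:=\re\zeta$ and $S:=\{s=0\}$. As $\ell$ is real, $Rs=\ell$ and
$(\im\zeta)s=0$. The function $s\colon Y\to\R$ is proper, and $\ell$ lies between
two positive constants. Hence the holomorphic flow $\Phi_\sigma$ of $R$ is
complete, and each orbit crosses $S$ exactly once, transversally. We can
therefore define a smooth function $u$ on $Y$ by
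\[ u|_S=0,\qquad Ru=1 . \]
The field $\im\zeta$ is tangent to $S$ and commutes with $R$, so $(\im\zeta)u=0$.
Thus $\zeta u=1$ and, since $\zeta$ is holomorphic,
\begin{equation}\label{null}
\iota_\zeta\,\p\bp u=\bp(\zeta u)=0 .
\end{equation}
Set $c:=1/(m+1)$, $r^2:=e^{cu}$, and
\[ \hat\omega:=\tfrac12\ddb r^2
=\tfrac c2\,r^2\big(\ddb u+c\,i\p u\wedge\bp u\big). \]
The field $D:=2R/c$ satisfies $Dr=r$ and $(JD)r=0$. Off $S$ we have
$\min\ell\le s/u\le\max\ell$, so $r\to0$ precisely at the zero section.

It remains to show that $\hat\omega>0$ and that $\hat\omega^{m+1}$ is a constant
multiple of $\Omega\wedge\bar\Omega$, which implies $\Ric(\hat\omega)=0$. By the
definition of $u$ and by \eqref{basic},
\[ \Phi_\sigma^*\hat\omega=e^{\sigma/(m+1)}\hat\omega,\qquad
\Phi_\sigma^*(\Omega\wedge\bar\Omega)=e^{\sigma}\,\Omega\wedge\bar\Omega . \]
So it suffices to check both assertions on $T_yY$ for $y\in S$.

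\smallskip\noindent\emph{The computation along $S$.}
Both $u$ and $s$ are defining functions of $S$, so $u=qs$ with $q$ smooth.
Applying $R$ shows that $q=1/\ell$ on $S$. At points of $S$ we obtain
\begin{equation}\label{onS}
\p u=\ell^{-1}\p s,\qquad
\ddb u=\ell^{-1}\omega+i\p q\wedge\bp s+i\p s\wedge\bp q .
\end{equation}
We have $T^{1,0}_yY=\C\zeta\oplus H$, where $H:=\ker\p s=\ker\p u$ projects
isomorphically onto $T^{1,0}Z$. By \eqref{null} and \eqref{onS}, this splitting is
orthogonal for the Hermitian form associated to $\ddb u+c\,i\p u\wedge\bp u$,
which takes the value $c$ on $\zeta$ and restricts to $\ell^{-1}\omega$ on $H$.
Hence $\hat\omega>0$.

By \eqref{null}, $(\ddb u)^{m+1}=0$. Using $(m+1)c=1$, then \eqref{onS}, and then
\eqref{MA-Z}, we find at points of $S$
\begin{align*}
(2/c)^{m+1}\,\hat\omega^{m+1}
&=i\p u\wedge\bp u\wedge(\ddb u)^m\\
&=\ell^{-(m+2)}\,i\p s\wedge\bp s\wedge\omega^m\\
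&=i\p s\wedge\bp s\wedge\nu
\;=\;e^{-s}\,i\,dw\wedge d\bar w\wedge dV_z .
\end{align*}
As $s=0$ on $S$, this is a constant multiple of $\Omega\wedge\bar\Omega$.
\end{proof}

\subsection{Products with K\"ahler--Einstein manifolds: Proof of
Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\dim X$, and choose $k_0\ge0$ so that Proposition~\ref{p:deform} applies
to all $N\geq n+k_0+2$. Let $M$ be a Fano manifold of dimension $k\geq k_0$ with a
K\"ahler metric satisfying $\Ric(\omega_M)=\omega_M$, for instance
$\mathbb P^k_\C$ with a Fubini--Study metric. Put $m:=n+k$ and $N:=m+2$. On
$Z=X\times M$, consider the vector field $V_N$ and the volume form
\[ \nu_Z:=\tbinom mn\,\nu_N\wedge\omega_M^k . \]
By \eqref{theta}, $\Ric(\nu_Z)=\omega_N+\omega_M>0$ and
$1+\theta_{\nu_Z}(V_N)=\ell_N>0$. By \eqref{MA-N},
\[ (\omega_N+\omega_M)^m=\tbinom mn\,\omega_N^n\wedge\omega_M^k
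=\ell_N^{\,m+2}\,\nu_Z . \]
Proposition~\ref{p:cone} now gives a Ricci-flat K\"ahler cone metric on
$K_Z^\times$.
\end{proof}

\begin{rem}
Let $G_M$ be the group of holomorphic isometries of $(M,\omega_M)$. The data
$(\nu_Z,V_N)$ are invariant under $G\times G_M$. Hence $r$ is invariant under the
compact group $G\times G_M\times\mathbb S^1$, where $\mathbb S^1$ rotates the
fibres, and the Reeb field lies in the centre of its Lie algebra. By \cite{TZ},
$G\times G_M$ contains a maximal compact torus of $\Aut(Z)$. So the metrics
obtained here also have the torus symmetry that is part of the conventions of
\cite{ALL}, although this fact plays no role in their construction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} V.~Apostolov and D.~M.~J.~Calderbank, \emph{The CR geometry of
weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. \textbf{379} (2021).

\bibitem{AJL} V.~Apostolov, S.~Jubert and A.~Lahdili, \emph{Weighted K-stability
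and coercivity with applications to extremal K\"ahler and Sasaki manifolds},
Geom. Topol. \textbf{27} (2023).

\bibitem{ALL} V.~Apostolov, A.~Lahdili and E.~Legendre, \emph{From K\"ahler Ricci
solitons to Calabi--Yau K\"ahler cones}, arXiv:2412.02564.

\bibitem{ALP} V.~Apostolov, A.~Lahdili and C.-M.~Pan, \emph{From Calabi's extremal
metrics to scalar-flat K\"ahler cones}, arXiv:2603.29911.

\bibitem{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{DJL} E.~Di~Nezza, S.~Jubert and A.~Lahdili, \emph{Weighted cscK metric
(II): the continuity method}, arXiv:2503.22183.

\bibitem{Fe} C.~Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and
geometry of pseudoconvex domains}, Ann. of Math. \textbf{103} (1976).

\bibitem{Fu} A.~Futaki, \emph{K\"ahler--Einstein metrics and integral invariants},
Lecture Notes in Math. \textbf{1314}, Springer, 1988.

\bibitem{FOW} A.~Futaki, H.~Ono and G.~Wang, \emph{Transverse K\"ahler geometry of
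Sasaki manifolds and toric Sasaki--Einstein manifolds}, J. Differential Geom.
\textbf{83} (2009).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} J.~Han and C.~Li, \emph{On the Yau--Tian--Donaldson conjecture for
generalized K\"ahler--Ricci soliton equations}, Comm. Pure Appl. Math.
\textbf{76} (2023).

\bibitem{HS} W.~He and S.~Sun, \emph{Frankel conjecture and Sasaki geometry},
Adv. Math. \textbf{291} (2016), arXiv:1202.2589.

\bibitem{La} A.~Lahdili, \emph{K\"ahler metrics with constant weighted scalar
curvature and weighted K-stability}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem{LS} C.~LeBrun and S.~R.~Simanca, \emph{Extremal K\"ahler metrics and
complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{Li} C.~Li, \emph{Notes on weighted K\"ahler--Ricci solitons and
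application to Ricci-flat K\"ahler cone metrics}, arXiv:2107.02088.

\bibitem{MN} T.~Mabuchi and Y.~Nakagawa, \emph{New examples of Sasaki--Einstein
manifolds}, Tohoku Math. J. \textbf{65} (2013).

\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{Sasaki--Einstein
manifolds and volume minimisation}, Comm. Math. Phys. \textbf{280} (2008).

\bibitem{TZ} G.~Tian and X.~Zhu, \emph{Uniqueness of K\"ahler--Ricci solitons},
Acta Math. \textbf{184} (2000).

\bibitem{WZ} X.-J.~Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric
manifolds with positive first Chern class}, Adv. Math. \textbf{188} (2004).

\end{thebibliography}

\end{document}
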